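\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\title{Nash's conditional regularity problem for compressible fluids\\
with temperature-dependent viscosity and heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier-Stokes-Fourier system on a bounded smooth domain
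in $\R^3$. The equations of state are general, and the viscosities and the heat
conductivity are arbitrary smooth functions of the temperature. First, we show that
positive upper and lower bounds for the density and the temperature imply a H\"older
estimate for the velocity and the temperature, up to the boundary. Next, we prove that a
strong solution can be continued as long as these bounds persist. Nothing is assumed about
the size of the velocity or of any derivative. A theorem of this kind was proposed by Nash
in 1958 and has been known for constant transport coefficients. The main step is to show
that, at every point, the temperature is nearly constant in the mean on all but a bounded
number of scales.

\smallskip
{\it Keywords}: Navier-Stokes-Fourier system, conditional regularity,
temperature-dependent viscosity, Miranda-Nirenberg inequality

{\it Mathematics Subject Classification (2020)}: 35Q30, 76N10, 35B65, 35B44
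\end{abstract}

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded domain with smooth boundary and outer normal $\nu$.
The density $\rho$, velocity $u$, and temperature $\theta$ of a viscous heat-conducting
fluid in $\Om$ are governed by the Navier-Stokes-Fourier system
\begin{equation}\label{nsf}
\left\{\begin{aligned}
\dot\rho+\rho\div u&=0 &&\text{in }\Om\times(0,T),\\
\rho\dot u+\nb p&=\div S &&\text{in }\Om\times(0,T),\\
\rho\dot e-\div(\kappa(\theta)\nb\theta)&=S:\nb u-p\div u &&\text{in }\Om\times(0,T),\\
u=0,\quad \pd_\nu\theta&=0 &&\text{on }\pd\Om\times(0,T).
\end{aligned}\right.
\end{equation}
A dot stands for the material derivative $\pd_t+u\cdot\nb$, and the viscous stress is
\[
S=S(\theta,\nb u)=2\mu(\theta)Du+\eta(\theta)(\div u)I,\qquad
Du=\tfrac12(\nb u+\nb u^{T})-\tfrac13(\div u)I .
\]
Of the pressure $p(\rho,\theta)$, the internal energy $e(\rho,\theta)$, and the transport
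coefficients we require only that
\begin{equation}\label{const}
p,e\in C^\infty((0,\infty)^2),\quad \mu,\eta,\kappa\in C^\infty(0,\infty),\quad
e_\theta>0,\quad \mu>0,\quad\kappa>0,\quad\eta\ge0 .
\end{equation}

Regular solutions of \eqref{nsf} exist for a short time \cite{Tani,Valli,Ko}. In the
introduction to his paper on parabolic equations \cite{Nash}, Nash proposed to prove
existence, smoothness, and unique continuation in time for such flows, ``conditional on the
non-appearance of certain gross types of singularity, such as infinities of temperature or
density.'' This proposal is now often called Nash's conjecture.

Suppose first that $\mu,\eta,\kappa$ are \emph{constants}. For an ideal gas,
Sun-Wang-Zhang \cite{SWZ} proved that a strong solution can be continued as long as $\rho$,
$1/\rho$, and $\theta$ are bounded, provided that $\eta/\mu$ is not too large. Wen-Zhu
\cite{WZ} removed the bound on $1/\rho$, and Feireisl-Wen-Zhu \cite{FWZ} removed the
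restriction on the viscosities. Inhomogeneous boundary data and general equations of state
were treated in \cite{BFM,ABC}, under the further assumption that $u$ is bounded.

The transport coefficients of real fluids vary with the temperature. Kinetic theory gives
$\mu,\kappa\sim\sqrt\theta$ and $\eta=0$ for hard spheres, and the theory of weak solutions in
\cite{FN} also requires such a dependence. Here much less is known. The criteria of which we are
aware involve derivatives of the solution; the closest one, due to Feireisl-Novotn\'y-Sun
\cite{FNS}, assumes that $\nb u$ is bounded.

The reason for this gap can be seen on small scales. There the pressure and the
convection are of lower order, and \eqref{nsf} reduces to
\begin{equation}\label{model}
\rho\,\pd_tu=\div S(\theta,\nb u),\qquad
\rho e_\theta\,\pd_t\theta-\div(\kappa\nb\theta)=S(\theta,\nb u):\nb u .
\end{equation}
For constant viscosities the first equation does not involve $\theta$. In general,
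\eqref{model} is a strongly coupled system with quadratic growth in the gradient. A bound for
$\theta$ is invariant under its scaling and is not small. The $L^s$-theory of the Lam\'e
operator, which is basic to the works above, is then unavailable, because the coefficients
are only known to be bounded.

\medskip

The purpose of this paper is to solve Nash's problem for all constitutive laws satisfying
\eqref{const}, in the following form: \emph{a strong solution can be continued as long as
$(\rho,\theta)$ stays in a compact subset of $(0,\infty)^2$.}

Our strategy comes from the work of Kim-Tsai \cite{KT} on elliptic equations with a large drift
in the critical space $L^{n,\infty}$. They use a sign condition and Moser's iteration to obtain a
global H\"older estimate. They then insert it into the Miranda-Nirenberg interpolation
inequality \cite{Mi,Ni}, which carries the gradient beyond the critical exponent. For
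\eqref{nsf}, the available sign is $S:\nb u\ge0$. It makes $\theta$ a supersolution of a scalar
equation, up to lower order terms. By itself, this gives neither continuity nor vanishing mean
oscillation.

\begin{example}\label{ex}
Let $x_j=(2^{-j},0,0)$ and $f(x)=\min\{1,\sum_{j\ge1}8^{-j}|x-x_j|^{-1}\}$. Then $f$ is
bounded and superharmonic in $\R^3$. Since $f(x_j+8^{-j}y)\to\min\{1,\frac13+|y|^{-1}\}$, it does
not have vanishing mean oscillation.
\end{example}

A weaker property does hold. Fix a point and a geometric sequence of backward cylinders
shrinking to it. Each cylinder on which $\theta$ is far from a constant in the mean forces a
definite increase in the infimum of $\theta$. Since $\theta$ is bounded, the \emph{number} of these
cylinders is bounded, uniformly with respect to the point (Proposition \ref{few}). Their
\emph{sizes} are not controlled, as Example \ref{ex} illustrates, but this does not matter in a
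Campanato iteration. On all the other cylinders the momentum equation is close to a Lam\'e system
with constant viscosities, so the oscillation of $u$ decays. This leads to a bound for $u$, and then
to H\"older estimates for $u$ and $\theta$ (Theorem \ref{th-holder}). After that, the
Miranda-Nirenberg inequality makes all the quadratic gradient terms sublinear with respect to second
derivatives, and the higher estimates close (Theorem \ref{th-main}).

Several other ingredients have earlier sources. The use of a scalar supersolution to find a
scale of small oscillation is known for diagonal elliptic systems; see Caffarelli \cite{Ca} and
Giaquinta-Giusti \cite{GG}. The compactness argument of Lemma \ref{decay} is of a type that is
standard in partial regularity theory. Energy estimates for material derivatives are due to Hoff
\cite{Ho}. The splitting of the velocity and the logarithmic estimate for $\nb\rho$ in Section
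\ref{Sec6} follow Sun-Wang-Zhang \cite{SWZ0,SWZ}.

Section \ref{Sec2} contains the statements, and Section \ref{Sec3} the auxiliary inequalities and
linear estimates. The oscillation of the temperature is studied in Section \ref{Sec4}. We prove the
H\"older estimate in Section \ref{Sec5} and the continuation results in Section \ref{Sec6}.

\section{Main results}\label{Sec2}

We write $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$ for the norms of $L^s(\Om)$ and $W^{k,s}(\Om)$.
For a bounded interval $J$, let
\[
W^{2,1}_6(\Om\times J)=L^6(J;W^{2,6}(\Om))\cap W^{1,6}(J;L^6(\Om)).
\]
This space is embedded in $C(\overline J;W^{5/3,6}(\Om))\subset C(\overline J;C^1(\overline\Om))$.

\begin{definition}
A \emph{strong solution} of \eqref{nsf} on $[0,T)$ is a triple $(\rho,u,\theta)$ such that
\[
\rho\in C([0,T'];W^{1,6}(\Om))\cap C^1([0,T'];L^6(\Om)),\qquad
u,\theta\in W^{2,1}_6(\Om\times(0,T'))
\]
for all $T'<T$, such that $\rho,\theta>0$ on $\overline\Om\times[0,T)$, and such that \eqref{nsf}
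holds almost everywhere.
\end{definition}

We recall the local theory in this class (see \cite{Ko}, and \cite{Tani,Valli} for smoother data).
Let $\rho_0\in W^{1,6}(\Om)$ and $u_0,\theta_0\in W^{5/3,6}(\Om)$. Suppose that
$\rho_0,\theta_0>0$ on $\overline\Om$ and that $u_0=0$, $\pd_\nu\theta_0=0$ on $\pd\Om$. Then for
some $T>0$ there is a unique strong solution with these initial values. It is obtained by
contraction from maximal $L^6$-regularity in Lagrangian coordinates. We use this fact only to
restart a solution; none of our estimates depends on it.

Our first result is an a priori estimate.

\begin{theorem}\label{th-holder}
Assume \eqref{const}. Let $(\rho,u,\theta)$ be a strong solution of \eqref{nsf} on $[0,T)$,
$T\le\infty$, such that
\begin{equation}\label{bounds}
M^{-1}\le\rho\le M,\qquad M^{-1}\le\theta\le M\qquad\text{in }\Om\times(0,T)
\end{equation}
for some $M>1$. Then for every $\tau\in(0,T)$,
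\[
\|(u,\theta)\|_{C^{1/5,1/10}(\overline\Om\times[\tau,T))}\le C,
\]
where $C$ depends only on $\Om$, $M$, $\tau$, and the functions in \eqref{const}.
\end{theorem}

The second is the continuation theorem.

\begin{theorem}\label{th-main}
Assume \eqref{const}. Let $(\rho,u,\theta)$ be a strong solution of \eqref{nsf} on $[0,T)$,
$T<\infty$, which satisfies \eqref{bounds}. Then
\[
\rho\in C([0,T];W^{1,6}(\Om)),\qquad u,\theta\in W^{2,1}_6(\Om\times(0,T)),
\]
and the solution extends as a strong solution beyond $T$. Thus if the maximal existence time $T^*$
of a strong solution is finite, then
\[
\limsup_{t\to T^*}\big\|(\rho,\ 1/\rho,\ \theta,\ 1/\theta)(t)\big\|_\infty=\infty .
\]
\end{theorem}

For ideal gases the lower bound for the temperature is often automatic.

\begin{corollary}\label{cor}
Assume \eqref{const}, with $p=R_0\rho\theta$ and $e=c_v\theta$ for constants $R_0,c_v>0$.
Suppose that one of the following holds:
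\begin{enumerate}[(i)]
\item $\mu,\eta,\kappa$ are smooth on $[0,\infty)$, and $\mu(0),\kappa(0)>0$;
\item $\eta>0$ on $(0,\infty)$ and $\liminf_{\theta\to0}\eta(\theta)/\theta>0$.
\end{enumerate}
If $T^*<\infty$, then $\limsup_{t\to T^*}\|(\rho,1/\rho,\theta)(t)\|_\infty=\infty$.
\end{corollary}

\begin{remark}
The constant in Theorem \ref{th-holder} is independent of $T$ and of the initial data. In both
theorems the variation of $\mu,\eta,\kappa$ and the ratio $\eta/\mu$ are unrestricted, and
$\eta\equiv0$ is allowed. The pressure need not be monotone in $\rho$.
\end{remark}

\begin{remark}
As in \cite{SWZ}, we count the formation of vacuum among the gross singularities. For constant
coefficients the lower bound for $\rho$ is unnecessary \cite{WZ,FWZ}, so Theorem \ref{th-main} does
not contain those results. We do not know whether this bound can be dropped for variable
viscosities. It follows from the hypothesis $\nb u\in L^\infty$ of \cite{FNS}. Transport
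coefficients that depend on $\rho$ are not covered by our proof.
\end{remark}

\section{Preliminaries}\label{Sec3}

\subsection{A reduction and notation}\label{red}

From now on $(\rho,u,\theta)$ is a strong solution satisfying \eqref{bounds}. A constant is
\emph{structural} if it depends only on $\Om$, $M$, and the functions in \eqref{const}. Unless
stated otherwise, $c$ and $C$ are positive structural constants.

We take $\int_1^\theta\kappa(\xi)\,d\xi$ as a new temperature variable and call it $\theta$ again.
This does not affect the conclusions of the theorems. The new $\theta$ takes values in a structural
compact interval $[\theta_*,\theta^*]$, and the third equation in \eqref{nsf} becomes
\begin{equation}\label{heat}
b\,\dot\theta-\Delta\theta=g,\qquad g=S:\nb u-q\div u .
\end{equation}
Here $b=\rho e_\theta/\kappa$ and $q=p-\rho^2e_\rho$ are regarded as smooth functions of $\rho$ and
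the new $\theta$. We extend $b$ smoothly to $[M^{-1},M]\times\R$ so that $c\le b\le C$ and
$|b_\rho|\le C$. If a $C^1$-function $\Psi(\rho,\theta)$ satisfies
$\Psi_\theta=b(\rho,\theta)\phi(\theta)$, then \eqref{heat} and the continuity equation give
\begin{equation}\label{renorm}
\pd_t\Psi+\div(\Psi u)=\phi(\theta)(\Delta\theta+g)+(\Psi-\rho\Psi_\rho)\div u .
\end{equation}

For $z_0=(x_0,t_0)$ with $x_0\in\overline\Om$, let $B_r=B_r(x_0)$, $\Om_r=\Om\cap B_r$, and
\[
P_r=B_r\times(t_0-r^2,t_0),\qquad Q_r=\Om_r\times(t_0-r^2,t_0).
\]
We extend $u$ by zero outside $\Om$, denote the mean of $f$ over $A$ by $(f)_A$, and set
\[
E_u(r)=\big(|u-(u)_{P_r}|^2\big)_{P_r}^{1/2},\qquad
E_\theta(r)=\big(|\theta-(\theta)_{Q_r}|^2\big)_{Q_r}^{1/2}.
\]
The radii of all cylinders are taken below a small number $r_\Om$. Then $\Om_r$ is star-shaped
with respect to a ball of radius $r/8$. Hence $|\Om_r|\ge cr^3$, and the Poincar\'e inequality holds
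on $\Om_r$ with constant $Cr$. If a function $y$ on $\Om\times J$ vanishes for $x\notin B_r$, then
\begin{equation}\label{sob}
\|y\|_{L^{10/3}(\Om\times J)}^2\le C\sup_J\int_\Om |y|^2\,dx+C\int_J\int_\Om|\nb y|^2\,dx\,dt .
\end{equation}

\subsection{Basic estimates}

Note that $S:\nb u=2\mu|Du|^2+\eta(\div u)^2$ and $|S|^2\le C\,S:\nb u$. When $\eta$ vanishes, the
dissipation gives no pointwise control of $\div u$. The next lemma makes up for this.

\begin{lemma}\label{korn}
\begin{enumerate}[(i)]
\item Let $v\in W^{1,2}(\Om;\R^3)$, and let $y$ be a Lipschitz function with
$yv\in W^{1,2}_0(\Om;\R^3)$. Then
\begin{equation}\label{wkorn}
\int_\Om y^2|\nb v|^2\le C\int_\Om y^2\,S(\theta,\nb v):\nb v+C\int_\Om|v|^2|\nb y|^2 .
\end{equation}
\item Let $v\in W^{1,2}(\R^3;\R^3)$ and $d>0$. Then for almost every $x$,
\begin{equation}\label{rep}
|v(x)|\le C\int_{|\xi|<d}\frac{|Dv(x-\xi)|}{|\xi|^2}\,d\xi+Cd^{-3/2}\|v\|_{L^2(\R^3)} .
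\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in W^{1,2}_0$, integration by parts gives $2\int|Dw|^2=\int|\nb w|^2+\frac13\int(\div w)^2$.
Taking $w=yv$ yields (i). For (ii), let $\Gamma$ be the Kelvin matrix of the operator
$\div Dv=\frac12\Delta v+\frac16\nb\div v$. It is smooth away from $0$ and homogeneous of degree
$-1$. Put $\Gamma_d=\chi(\cdot/d)\Gamma$, where $\chi\in C_c^\infty(B_1(0))$ equals $1$ near $0$.
Then $\Gamma_d*\div Dv=v+k_d*v$, where $k_d$ is supported in $B_d(0)$ and $|k_d|\le Cd^{-3}$. Since
$|\nb\Gamma_d(\xi)|\le C|\xi|^{-2}$, we obtain \eqref{rep}.
\end{proof}

\begin{lemma}\label{energy}
If $0<\tau<\min\{1,T\}$, then $\|u(t)\|_2^2\le C/\tau$ for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
The internal energy $\int_\Om\rho e$ is bounded, by \eqref{bounds}. By \eqref{wkorn} with $y=1$, its
derivative is at least $c\|\nb u\|_2^2-C$. Hence $\int_0^\tau\|\nb u\|_2^2\,dt\le C$, and
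$\|u(t)\|_2^2\le C/\tau$ for some $t<\tau$. The lemma follows because
$\int_\Om\rho(\frac12|u|^2+e)$ is conserved.
\end{proof}

We need the Miranda-Nirenberg inequality \cite{Mi,Ni} in multiplicative form. Its essential feature
is that the exponent $4/9$ is smaller than $1/2$.

\begin{lemma}\label{MN}
Let $1<s<\infty$ and $f\in W^{2,s}(\Om)\cap C^{1/5}(\overline\Om)$. Then
\[
\|\nb f\|_{2s}\le C(s,\Om)\,\|f\|_{2,s}^{4/9}\,\|f\|_{C^{1/5}(\overline\Om)}^{5/9}.
\]
\end{lemma}

\begin{proof}
Extend $f$ to $\R^3$ with control of both norms. Comparing $\nb f$ with its mollification at scale
$r$, we get $|\nb f|\le Cr\,\mathcal M(\nb^2f)+Cr^{-4/5}\|f\|_{C^{1/5}}$ a.e.\ for all $r>0$, where
$\mathcal M$ is the maximal operator. Minimizing in $r$ and applying the maximal theorem gives the
estimate, even for $\|\nb f\|_{9s/4}$.
\end{proof}

\subsection{Linear estimates}

Let $L_\theta v=\div S(\theta,\nb v)$, and let
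$A_\theta v=\mu(\theta)\Delta v+(\frac13\mu(\theta)+\eta(\theta))\nb\div v$ be its principal part.
Adding the divergence-free tensor $(\min\mu)((\div v)I-\nb v^T)$ to $S$ leaves $L_\theta$ unchanged,
and makes its quadratic form at least $(\min\mu)|\nb v|^2$ pointwise. So the theory of strongly
elliptic systems applies. For the following results see \cite{DM,Ac} for (i), \cite{ADN} for (ii),
and \cite{SWZ0} for (iii). The $BMO$-norm is understood to include the $L^2$-norm.

\begin{lemma}\label{elliptic}
Let $\theta:\Om\to[\theta_*,\theta^*]$ satisfy $\|\theta\|_{C^{1/5}(\overline\Om)}\le\Lambda$, and
let $2\le s<\infty$. The constants below may also depend on $\Lambda$ and $s$.
\begin{enumerate}[(i)]
\item If $F\in L^\infty(\Om)$, then the solution $v\in W^{1,2}_0(\Om)$ of $L_\theta v=\div F$
satisfies $\|\nb v\|_s+\|\nb v\|_{BMO}\le C\|F\|_\infty$.
\item If $v\in W^{2,s}(\Om)$ vanishes on $\pd\Om$, then
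$\|v\|_{2,s}\le C(\|A_\theta v\|_s+\|v\|_s)$. If $f\in W^{2,s}(\Om)$ and $\pd_\nu f=0$, then
$\|f\|_{2,s}\le C(\|\Delta f\|_s+\|f\|_s)$.
\item If $f\in W^{1,6}(\Om)$, then $\|f\|_\infty\le C+C\|f\|_{BMO}\log(3+\|\nb f\|_6)$.
\end{enumerate}
\end{lemma}

No modulus of continuity for $\rho$ is available until the very end. For this reason our comparison
problems have a measurable weight in front of the time derivative.

\begin{lemma}\label{limit}
Let $H$ be $\R^3$ or a half-space with $0\in\overline H$, and put
$H_r=(H\cap B_r(0))\times(-r^2,0)$. Let $\beta=\beta(x)$ be measurable, with $c\le\beta\le C$.
Suppose that $V,\nb V\in L^2(H_{1/4})$ and that $V$ is a weak solution in $H_{1/4}$ of either
\[
\beta\,\pd_tV=L_aV,\quad V|_{\pd H}=0,\qquad\text{or}\qquad
\beta\,\pd_tV=\Delta V,\quad \pd_\nu V|_{\pd H}=0,
\]
where $a\in[\theta_*,\theta^*]$ is a constant. Then
$\|V\|_{C^{1/2}(\overline{H_{1/8}})}\le C\|V\|_{L^2(H_{1/4})}$.
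\end{lemma}

\begin{proof}
The coefficients do not depend on $t$. After a one-sided mollification in time, we may therefore
assume that $V$ is smooth in $t$. Let $\zeta$ be a cut-off function. Testing with $\zeta^2V$, and using
\eqref{wkorn} in the first case, we bound $\nb V$ in $L^2$ on a smaller cylinder. The spatial quadratic
form is symmetric and nonnegative, so testing with $\zeta^2\pd_tV$ then bounds $\pd_tV$ in $L^2$. Since
$\pd_tV$ solves the same problem, we also bound $\nb\pd_tV$ and $\pd_t^2V$. The local elliptic
$W^{2,2}$-estimates, in the interior and at a flat boundary, now bound $V$ and $\pd_tV$ in
$L^2_tW^{2,2}_x(H_{1/8})$. Sobolev embedding in $t$ and in $x$ completes the proof.
\end{proof}

\section{Mean oscillation of the temperature}\label{Sec4}

In this section and in Subsection \ref{sub-decay}, we fix an interval $J\subset(0,T)$ and a number
$U\ge1$ such that
\begin{equation}\label{U}
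|u|\le U\quad\text{in }\Om\times J .
\end{equation}
All cylinders are assumed to have their time intervals in $J$. We work on scales below $1/U$, and
no constant depends on $U$. This will allow us to estimate $U$ afterwards.

\subsection{An energy inequality for negative powers}

\begin{lemma}\label{cacc}
Let $\gamma,h\in(0,1]$, $s\ge\gamma$, and $m\in[\theta_*,\theta^*]$. For $\theta\ge m$, define
\[
\Phi(\theta)=\Big(\frac{h}{\theta-m+h}\Big)^{s},\qquad
\Psi(\rho,\theta)=\int_\theta^\infty b(\rho,\xi)\,|\Phi'(\xi)|\,d\xi ,
\]
so that $c\Phi\le\Psi\le C\Phi$. Let $\zeta(x,t)$ be smooth with $0\le\zeta\le1$. On any subinterval
of $J$ during which $\theta\ge m$ on the support of $\zeta$, we have
\begin{multline}\label{cacc1}
\frac{d}{dt}\int_\Om\Psi\zeta^2+\frac{2(s+1)}{s}\int_\Om\zeta^2|\nb\sqrt\Phi|^2
+\frac12\int_\Om\zeta^2|\Phi'|\,S:\nb u\\
\le C\int_\Om\Phi\Big(|\pd_t\zeta|+U|\nb\zeta|+\frac{s}{s+1}|\nb\zeta|^2
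+s(s+1)\frac{U^2}{\gamma^2h^2}\zeta^2\Big).
\end{multline}
The function $\zeta$ need not vanish on $\pd\Om$.
\end{lemma}

\begin{proof}
On the range of $\theta$ we have $\Phi'<0$ and
\begin{equation}\label{Phi}
\frac{\Phi'^2}{\Phi''}=\frac{s}{s+1}\Phi,\qquad \frac{\Phi''}{|\Phi'|}\le\frac{s+1}{h},\qquad
|\Phi'|\le\frac sh\Phi,\qquad |\Psi-\rho\Psi_\rho|\le C\Phi\le\frac C\gamma|\Phi'| .
\end{equation}
Put
\[
y=\zeta|\Phi'|^{1/2},\qquad X=\int_\Om\zeta^2\Phi''|\nb\theta|^2,\qquad
Z=\frac{s}{s+1}\int_\Om\Phi|\nb\zeta|^2 .
\]
Multiply \eqref{renorm}, with $\phi=\Phi'$, by $\zeta^2$ and integrate over $\Om$. There are no
boundary terms, and $2\int\zeta|\Phi'||\nb\theta||\nb\zeta|\le\frac14X+4Z$. Hence
\begin{equation}\label{cacc2}
\frac{d}{dt}\int\Psi\zeta^2+\frac34X+\int y^2S:\nb u
\le C\int\Phi\,(|\pd_t\zeta|+U|\nb\zeta|)+4Z+\frac C\gamma\int y^2|\nb u| .
\end{equation}
By \eqref{Phi},
\[
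\int|\nb y|^2\le\int\Big(2|\Phi'||\nb\zeta|^2+\zeta^2\frac{\Phi''^2}{2|\Phi'|}|\nb\theta|^2\Big)
\le\frac{s+1}{h}\Big(2Z+\frac X2\Big).
\]
So for every $\eps>0$, Young's inequality and \eqref{wkorn} give
\[
\frac C\gamma\int y^2|\nb u|\le C\eps\int y^2S:\nb u+C\eps U^2\frac{s+1}{h}(Z+X)
+\frac{Cs}{\eps\gamma^2h}\int\Phi\zeta^2 .
\]
Choose $\eps=c_1h/((s+1)U^2)$ with $c_1$ so small that the first two terms on the right add up to at
most $\frac12\int y^2S:\nb u+\frac14(Z+X)$. We insert this in \eqref{cacc2}. Since
$\Phi''|\nb\theta|^2=\frac{4(s+1)}s|\nb\sqrt\Phi|^2$, we obtain \eqref{cacc1}.
\end{proof}

A first consequence is a scale-invariant bound for the dissipation. Take $\gamma=h=s=1$ and
$m=\theta_*$, so that $\Phi$ and $|\Phi'|$ are comparable to $1$. Let $\zeta(x)$ be a cut-off function
for $B_r(x_1)\subset B_{2r}(x_1)$. Integrating \eqref{cacc1} in time, we find that
\begin{equation}\label{diss}
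\int_{t_0-r^2}^{t_0}\int_{B_r(x_1)}|Du|^2\,dx\,dt\le Cr^3
\qquad\text{for all }x_1\in\R^3\text{ and }r\le 1/U .
\end{equation}

\subsection{A growth lemma and the exceptional scales}

The next lemma plays the role of the weak Harnack inequality. Let $m(r)=\inf_{Q_r}\theta$.

\begin{lemma}\label{growth}
For each $\delta\in(0,1/2)$ there are $h,\eps\in(0,1)$, depending only on $\delta$ and structural
constants, such that if $r\le\eps/U$ and $m(\delta r)\le m(4r)+h$, then $E_\theta(r)\le C\delta$.
\end{lemma}

\begin{proof}
We shall choose first $\gamma$ and then $h$. Let $\eps=\min\{\gamma h,r_\Om/4\}$, $m=m(4r)$, and
\[
f=\Big(\frac{h}{\theta-m+h}\Big)^{\gamma}\quad\text{on }Q_{4r}.
\]
Then $0<f\le1$ and $U/(\gamma h)\le1/r$.

We first apply Moser's iteration \cite{Mo}. Let $s_j=\gamma\chi^j$ with $\chi=5/3$, and let
$r_j=(1+2^{-j})\delta r$. Use \eqref{cacc1} with $s=s_j$ and with a cut-off function for
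$Q_{r_{j+1}}\subset Q_{r_j}$. Since $(s_j+1)/s_j\ge1$ and $s_j(s_j+1)\le2\chi^{2j}$, it follows from
\eqref{sob} that
\[
\big(f^{\chi^{j+1}}\big)_{Q_{r_{j+1}}}^{1/\chi}\le C^{j+1}\big(f^{\chi^j}\big)_{Q_{r_j}}
\qquad(j\ge0).
\]
Thus $\sup_{Q_{\delta r}}f\le C(f)_{Q_{2\delta r}}$, with $C$ independent of $\delta,\gamma,h$. By
hypothesis the supremum is at least $1/2$. Hence there is $t_1\in(t_0-4\delta^2r^2,t_0)$ such that
\[
\int_{\Om_r}f(x,t_1)\,dx\ge c\,\delta^3r^3 .
\]

Next we propagate this bound backward in time. Take $s=\gamma$ in \eqref{cacc1}, with a cut-off
function $\zeta(x)$ for $B_r\subset B_{2r}$. As $U\le\gamma/r$, we get
$\frac{d}{dt}\int\Psi\zeta^2\le C\gamma r$. Therefore
\[
\int_{\Om_{2r}}f(x,t)\,dx\ge(c\,\delta^3-C\gamma)r^3\qquad\text{for }t_0-r^2<t<t_1 .
\]
We fix $\gamma=c_1\delta^8$ with a small structural $c_1$. Then for these $t$ we have
$(f(\cdot,t))_{\Om_{2r}}\ge2c_2\delta^3$, where $c_2>0$ is structural.

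Finally, take $s=\gamma$ with a cut-off function for $Q_{2r}\subset Q_{4r}$. Thanks to the factor
$(s+1)/s$ in \eqref{cacc1},
\[
\iint_{Q_{2r}}|\nb f|^2\le4\iint_{Q_{2r}}|\nb\sqrt f|^2\le C\gamma r^3 .
\]
We apply the Poincar\'e and Chebyshev inequalities at each time $t<t_1$, and recall that
$t_0-t_1\le4\delta^2r^2$. This gives
\[
\big|\{f<c_2\delta^3\}\cap Q_r\big|\le C(\gamma\delta^{-6}+\delta^2)r^5\le C\delta^2r^5 .
\]
Now choose $h$ so small that $(h/\delta)^\gamma<c_2\delta^3$. Then $0\le\theta-m\le\delta$ on the rest
of $Q_r$. Since $\theta$ is bounded, $E_\theta(r)^2\le(|\theta-m|^2)_{Q_r}\le C\delta^2$.
\end{proof}

\begin{proposition}\label{few}
For $\sigma,\delta\in(0,1/2)$ there are $N\in\mathbb N$ and $\eps>0$, depending only on $\sigma$,
$\delta$, and structural constants, with the following property. If $R\le\eps/U$ and
$(t_0-16R^2,t_0)\subset J$, then $E_\theta(\sigma^jR)>\delta$ for at most $N$ integers $j\ge0$.
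\end{proposition}

\begin{proof}
Apply Lemma \ref{growth} with a number $\delta'$ such that $C\delta'\le\delta$. For every $j$ with
$E_\theta(\sigma^jR)>\delta$, the monotone function $m$ varies by more than $h$ on the interval
$[\delta'\sigma^jR,4\sigma^jR]$. No point lies in more than $1+\log(4/\delta')/\log(1/\sigma)$ of
these intervals, and the total variation of $m$ is at most $\theta^*-\theta_*$.
\end{proof}

\section{H\"older regularity up to the boundary}\label{Sec5}

\subsection{Decay of the mean oscillations}\label{sub-decay}

We still assume \eqref{U}. Let $r\le1/U$, and let $\zeta$ be a cut-off function for
$P_{r/4}\subset P_{r/2}$. Put $a=(u)_{P_r}$ if $B_{r/2}\subset\Om$, and $a=0$ otherwise. In the second
case $u$ vanishes on a fixed fraction of $P_r$. So in both cases $(|u-a|^2)_{P_r}\le CE_u(r)^2$, and
$\zeta(u-a)$ vanishes on $\pd\Om$. Test the momentum equation with $\zeta^2(u-a)$. Using the continuity
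equation, the boundedness of $p$, and \eqref{wkorn}, we obtain
\begin{equation}\label{caccu}
\sup_{t_0-r^2<t<t_0}\int_\Om\zeta^2|u-a|^2+\iint_{Q_r}\zeta^2|\nb u|^2
\le Cr^3\big(E_u(r)^2+r^2\big).
\end{equation}
We also introduce the quantity
\[
K(r)=r^{-3}\iint_{Q_r}(1+|\nb u|^2).
\]

\begin{lemma}\label{decay}
There are structural constants $\sigma,\delta\in(0,1/8)$ such that if $r\le\delta/U$ and
$E_\theta(r)\le\delta$, then
\begin{align}
E_u(\sigma r)&\le\sigma^{1/4}\big(E_u(r)+r/\delta\big),\label{decu}\\
E_\theta(\sigma r)&\le\sigma^{1/4}\big(E_\theta(r)+K(r)^{1/2}/\delta\big).\label{dect}
\end{align}
\end{lemma}

Note that $E_u(r)$ is not required to be small.

\begin{proof}
Fix $\sigma<1/8$ with $C_0\sigma^{1/2}<\sigma^{1/4}$, where $C_0$ is the structural constant found in
Step 3. Suppose that no $\delta$ works. Then one of the two inequalities fails for a sequence of
solutions (with the same $M$), points $(x_k,t_k)$, and radii $r_k$ that satisfy the hypotheses with
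$\delta=\delta_k\to0$. We pass to the variables $(x-x_k)/r_k$ and $(t-t_k)/r_k^2$, again called $x$ and
$t$. Along a subsequence, the rescaled domains $\Om^k$ converge locally to a set $H$ as in Lemma
\ref{limit}. The rescaled drift $w_k=r_ku$ satisfies $|w_k|\le\delta_k$.

\medskip\noindent
\emph{Step 1. Suppose that \eqref{decu} fails.} Let $\lambda_k=E_u(r_k)+r_k/\delta_k$ and
$V_k=(u-a_k)/\lambda_k$, with $a_k$ as in \eqref{caccu}. By \eqref{caccu} and \eqref{sob},
\begin{equation}\label{Vk}
\|V_k\|_{L^{10/3}}+\|\nb V_k\|_{L^2}\le C\quad\text{on }(\Om^k\cap B_{1/4}(0))\times(-1/16,0).
\end{equation}
With $b_k=\beta_k=\rho$, the equations read
\[
\pd_t(b_kV_k)+\div(b_kV_k\otimes w_k)=\div\Big(S(\theta,\nb V_k)-\frac{r_k}{\lambda_k}pI\Big),
\qquad \pd_t\beta_k+\div(\beta_kw_k)=0 .
\]
Here $r_k/\lambda_k\le\delta_k$. Since $E_\theta(r_k)\to0$, we may assume that $\theta$ converges in
measure to a constant.

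\medskip\noindent
\emph{Step 2. Suppose that \eqref{dect} fails.} Let $\lambda_k=E_\theta(r_k)+K(r_k)^{1/2}/\delta_k$,
$a_k=(\theta)_{Q_{r_k}}$, and $V_k=(\theta-a_k)/\lambda_k$. The failure of \eqref{dect} implies that
$\lambda_k\le\sigma^{-1/4}(\theta^*-\theta_*)$. Since $K(r_k)\le\delta_k^2\lambda_k^2$, both $K(r_k)$
and $K(r_k)/\lambda_k$ tend to zero.

Use \eqref{renorm} with $\Psi=\int_{a_k}^\theta b(\rho,\xi)(\xi-a_k)\,d\xi$, which is comparable to
$(\theta-a_k)^2$. In the original variables, the right-hand side is
$(\theta-a_k)\Delta\theta+O(1+|\nb u|^2)$. Multiplying by $\zeta^2$, we get the analogue of
\eqref{caccu} for $\theta-a_k$, with the bound $Cr_k^3(E_\theta(r_k)^2+K(r_k))$. Thus \eqref{Vk} holds
again.

Next use \eqref{renorm} with $\Psi=\int_{a_k}^\theta b(\rho,\xi)\,d\xi=b_k\,(\theta-a_k)$, where $b_k$
is the mean of $b(\rho,\cdot)$ between $a_k$ and $\theta$. Put $\beta_k=b(\rho,a_k)$. After rescaling,
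\[
\pd_t(b_kV_k)+\div(b_kV_kw_k)=\Delta V_k+g_k,\qquad \pd_t\beta_k+\div(\beta_kw_k)=g_k' ,
\]
and $\pd_\nu V_k=0$ on $\pd\Om^k$. On the unit cylinder, $\|g_k\|_{L^1}\le CK(r_k)/\lambda_k\to0$ and
$\|g_k'\|_{L^1}\le CK(r_k)\to0$. Moreover, $|b_k-\beta_k|\le C|\theta-a_k|$, which is bounded and tends
to zero in measure.

\medskip\noindent
\emph{Step 3. Passage to the limit.} The rest of the argument is the same in both cases. By
\eqref{Vk}, $(b_k-\beta_k)V_k\to0$ in $L^2$. After extraction, and locally in $H$, the functions $V_k$
converge weakly in $L^2_tW^{1,2}_x$ to some $V$, and the $\beta_k$ converge weakly-$*$ to some $\beta$
with $c\le\beta\le C$. The equation for $\beta_k$ shows that $\pd_t\beta=0$.

Let $B$ be a ball compactly contained in $H\cap B_{1/4}(0)$. The functions $\beta_k$ and $b_kV_k$ are
bounded in $L^2_tL^2(B)$, and their time derivatives are bounded in $L^1_tW^{-2,2}(B)$. By the
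Aubin-Lions-Simon lemma \cite[Corollary 4]{Si}, they are precompact in $L^2_tW^{-1,2}(B)$. We may
therefore pass to the limit in their products with $\varphi V_k$, for $\varphi\in C_c^\infty(B)$. This
shows first that $\beta_kV_k$, and hence $b_kV_k$, converges weakly to $\beta V$. It then shows that
$\iint\varphi\, b_k|V_k|^2\to\iint\varphi\,\beta|V|^2$. Consequently
\[
\iint\varphi\,\beta_k|V_k-V|^2
=\iint\varphi\,\big(\beta_k|V_k|^2-2\beta_kV_k\cdot V+\beta_k|V|^2\big)\longrightarrow0 .
\]
Extend $V_k$ and $V$ by zero outside $\Om^k$ and $H$. By the $L^{10/3}$-bound in \eqref{Vk}, it follows
that $V_k\to V$ strongly in $L^2(B_{1/4}(0)\times(-1/16,0))$.

We can now pass to the limit in the weak form of the equation for $V_k$. In Step 1, the Dirichlet
condition is preserved because the extended $V_k$ are bounded in $L^2_tW^{1,2}(B_{1/4}(0))$. In Step 2,
the test functions need not vanish on $\pd\Om^k$, so the Neumann condition is preserved. Thus $V$ solves
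one of the problems in Lemma \ref{limit}, and $\|V\|_{L^2}\le C$. Its mean oscillation on the cylinder of
radius $\sigma$ is therefore at most $C_0\sigma^{1/2}$, with a structural $C_0$. By the strong
convergence, this mean oscillation is the limit of $E_u(\sigma r_k)/\lambda_k$ or of
$E_\theta(\sigma r_k)/\lambda_k$, respectively. So it is at least $\sigma^{1/4}$, a contradiction.
\end{proof}

Fix $\sigma$ and $\delta$ as in Lemma \ref{decay}, and then $N$ and $\eps\le\delta$ as in Proposition
\ref{few}. All four constants are structural.

\begin{proposition}\label{campanato}
Assume \eqref{U}. Let $R=\eps/U$ and $(t_0-16R^2,t_0)\subset J$. Then for $0<r\le R$,
\begin{equation}\label{camp}
E_u(r)\le C\,(E_u(R)+1)\Big(\frac rR\Big)^{1/4},\qquad
E_\theta(r)\le C\,(E_u(R)+1)\Big(\frac rR\Big)^{1/5}.
\end{equation}
Moreover,
\begin{equation}\label{point}
|u(z_0)|\le C\,(|u|^2)_{P_R}^{1/2}+C .
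\end{equation}
\end{proposition}

\begin{proof}
Let $r_j=\sigma^jR$ and $\alpha_j=\sigma^{-j/4}E_u(r_j)$. For all but at most $N$ indices,
\eqref{decu} applies and gives $\alpha_{j+1}\le\alpha_j+C\sigma^{3j/4}$. For the remaining indices we use
the trivial bound $\alpha_{j+1}\le C\alpha_j$. Hence $\alpha_j\le C^{N+1}(\alpha_0+1)$ for all $j$, which
is the first estimate in \eqref{camp}.

By this estimate and \eqref{caccu}, $K(r_j)^{1/2}\le C(E_u(R)+1)\sigma^{j/4}$ for $j\ge1$. The same
iteration with \eqref{dect} gives $\sigma^{-j/4}E_\theta(r_j)\le C(j+1)(E_u(R)+1)$, and the second
estimate follows. Finally, $(u)_{P_{r_j}}\to u(z_0)$ and
$|(u)_{P_{r_{j+1}}}-(u)_{P_{r_j}}|\le CE_u(r_j)$. Summing over $j$ proves \eqref{point}.
\end{proof}

\subsection{Boundedness of the velocity and proof of Theorem \ref{th-holder}}

\begin{lemma}\label{ubound}
Let $0<\tau<\min\{1,T\}$ and $\omega(t)=\min\{1,t\}^{1/2}$. Then
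$\omega(t)|u(x,t)|\le C\tau^{-1/2}$ in $\Om\times(0,T)$.
\end{lemma}

\begin{proof}
Let $T'<T$. Let $z_0$ be a maximum point of $\omega|u|$ on $\overline\Om\times[0,T']$, and put
$U=2|u(z_0)|$. We may assume that $\omega(t_0)U\ge1$, since otherwise there is nothing to prove. Then
$U\ge1$, and \eqref{U} holds with $J=(t_0/2,t_0)$. Also $R=\eps/U\le\sqrt{t_0}/8$, so Proposition
\ref{campanato} applies at $z_0$.

By \eqref{diss}, the mean of $|Du|^2$ over any spatial translate of $P_R$ is at most $CR^{-2}$. Hence
\eqref{rep}, Minkowski's inequality, and Lemma \ref{energy} give
\[
(|u|^2)_{P_R}^{1/2}\le\frac CR\int_{|\xi|<d}\frac{d\xi}{|\xi|^2}+Cd^{-3/2}\tau^{-1/2}
\le C\,d\,U+Cd^{-3/2}\tau^{-1/2}
\]
for every $d>0$. Together with \eqref{point}, this yields $U\le CdU+Cd^{-3/2}\tau^{-1/2}+C$. A small
structural choice of $d$ gives $U\le C\tau^{-1/2}$. Since $T'$ is arbitrary, the lemma follows.
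\end{proof}

\begin{proof}[Proof of Theorem \ref{th-holder}]
We may assume that $\tau<1$. By Lemma \ref{ubound}, \eqref{U} holds with $J=(\tau/2,T)$ and $U=C/\tau$,
where $C\ge1$. So Proposition \ref{campanato} applies at every $z_0\in\overline\Om\times[\tau,T)$ with the
same $R$, and $E_u(R)\le U$. Summing \eqref{camp} over dyadic radii, we obtain
\[
\big(|u-u(z_0)|+|\theta-\theta(z_0)|\big)_{Q_r(z_0)}\le C(\tau)\,r^{1/5}\qquad(0<r\le R).
\]
Let $z_1=(x_1,t_1)$ be another such point, with $t_1\le t_0$ and
$r=|x_0-x_1|+|t_0-t_1|^{1/2}\le R/2$. Then $Q_r(z_1)\subset Q_{2r}(z_0)$. Averaging over $Q_r(z_1)$ gives
$|u(z_0)-u(z_1)|+|\theta(z_0)-\theta(z_1)|\le C(\tau)r^{1/5}$. For $r>R/2$ we use the boundedness of $u$
and $\theta$.
\end{proof}

\section{Proofs of Theorem \ref{th-main} and Corollary \ref{cor}}\label{Sec6}

Now let $T<\infty$ and $\tau=T/2$. By Theorem \ref{th-holder}, $u$ and $\theta$ are bounded in
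$C^{1/5,1/10}(\overline\Om\times[\tau,T))$. In this section $C$ may depend on $T$ and on the solution over
$[0,3T/4]$, but not on $t\in[\tau,T)$. We write
\[
Y=(\dot u,\dot\theta),\qquad G=1+|\nb u|+|\nb\theta| .
\]
At each time we split $u=v+w$, where
\begin{equation}\label{split}
L_\theta v=\nb p,\qquad L_\theta w=\rho\dot u,\qquad v=w=0\quad\text{on }\pd\Om .
\end{equation}
Since $\theta(t)\in C^1(\overline\Om)$ and $p(t)\in W^{1,6}(\Om)$, both $v$ and $w$ belong to
$W^{2,6}(\Om)$ for almost every $t$. By Lemma \ref{elliptic} (i),
\begin{equation}\label{v}
\|\nb v\|_{12}+\|\nb v\|_{BMO}\le C .
\end{equation}
In particular $v$, and therefore $w$, is bounded in $C^{1/5}(\overline\Om)$.

\subsection{Estimates for the material derivatives}

\begin{lemma}\label{sub}
For $2\le s\le6$ and almost every $t\in(\tau,T)$,
\[
\|w\|_{2,s}+\|\theta\|_{2,s}\le C(1+\|Y\|_s),\qquad \|G\|_{2s}^2\le C(1+\|Y\|_s)^{8/9}.
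\]
\end{lemma}

\begin{proof}
Let $X=1+\|w\|_{2,s}+\|\theta\|_{2,s}$. By Lemma \ref{MN} and \eqref{v},
$\|\nb w\|_{2s}+\|G\|_{2s}\le CX^{4/9}$. By \eqref{split} and \eqref{heat},
\[
|A_\theta w|+|\Delta\theta|\le C\big(|Y|+G|\nb w|+G^2\big).
\]
Thus Lemma \ref{elliptic} (ii) gives $X\le C(1+\|Y\|_s)+CX^{8/9}$. The last term is absorbed by Young's
inequality, and both estimates follow.
\end{proof}

\begin{lemma}\label{hoff}
We have $Y\in L^\infty(\tau,T;L^2(\Om))\cap L^2(\tau,T;W^{1,2}(\Om))$.
\end{lemma}

\begin{proof}
\emph{Step 1. Differentiation along the flow.} Let $\Sigma=S-pI$. For test functions $\varphi$ and
$\psi$, with $\varphi=0$ on $\pd\Om$, we have
\begin{equation}\label{weak}
\int_\Om\rho\dot u\cdot\varphi+\int_\Om\Sigma:\nb\varphi=0,\qquad
\int_\Om b\dot\theta\psi+\int_\Om\nb\theta\cdot\nb\psi=\int_\Om g\psi .
\end{equation}
We first justify differentiating these identities. On $[0,T']$ with $T'<T$, the function $G$ is bounded.
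So the flow $\mathcal X$ of $u$ consists of $C^1$-diffeomorphisms of $\overline\Om$, and $\nb\mathcal X$
is Lipschitz in $t$. In Lagrangian coordinates, \eqref{weak} is a coercive parabolic system in divergence
form for $(u,\theta)\circ\mathcal X$. Its coefficients are smooth functions of $\rho(\cdot,0)$,
$\nb\mathcal X$, and $\theta\circ\mathcal X$. Its right-hand side is a smooth function of these and of the
bounded gradient of $u\circ\mathcal X$. A difference quotient in time thus solves a linear system, whose
coefficients and sources are bounded except for terms of order zero. These terms, and the time derivative
of the weight in the second equation, are bounded in $L^6$ of space-time because $\dot\theta\in L^6$.
Since $6>5/2$, the usual energy estimate with a cut-off in time is uniform in the step size. Hence $Y$
belongs to $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$ locally in $(0,T)$, and $\dot u=0$ on $\pd\Om$. The energy
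identities for the difference quotients converge to those for $Y$, which we now compute.

Differentiate \eqref{weak} in time, for test functions transported by the flow. The material derivative
of $\pd_if$ is $\pd_i\dot f-\pd_iu\cdot\nb f$, and the volume element grows at the rate $\div u$. Since
$\dot\rho=-\rho\div u$, we have
\[
|\dot\Sigma-S(\theta,\nb\dot u)|\le C(G|Y|+G^2),\qquad
|\dot g|+|g\div u|\le C(G|\nb\dot u|+G^2|Y|+G^3),
\]
and the material derivative of $b/\rho$ is bounded by $C(|Y|+G)$. Test the differentiated equations with
$\dot u$ and $\dot\theta$, and add the results. By \eqref{wkorn} with $y=1$ and Young's inequality,
\begin{equation}\label{hoff1}
\frac{d}{dt}\int_\Om(\rho|\dot u|^2+b\dot\theta^2)+c\|\nb Y\|_2^2\le C\big(Z+\|Y\|_3^3\big),
\qquad Z=\int_\Om(G^2|Y|^2+G^4).
\end{equation}

\medskip\noindent
\emph{Step 2. The right-hand side is subquadratic in $\nb Y$.} Let $\Lambda=1+\|Y\|_3$. By Lemma
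\ref{sub} with $s=3$,
\[
Z\le\|G\|_6^2\|Y\|_3^2+C\|G\|_6^4\le C\Lambda^{26/9}.
\]
Now take $\varphi=|\dot u|\dot u$ and $\psi=|\dot\theta|\dot\theta$ in \eqref{weak}. Since
$|\Sigma|\le CG$ and $|g|\le CG^2$, we get
\[
\|Y\|_3^3\le C\int_\Om\big(G|Y||\nb Y|+G^2|Y|^2\big)\le CZ^{1/2}\|\nb Y\|_2+CZ .
\]
Hence $\Lambda^3\le C\Lambda^{13/9}\|\nb Y\|_2+C\Lambda^{26/9}$. Dividing by $\Lambda^{13/9}$ and using
Young's inequality, we find $\Lambda^{14/9}\le C(1+\|\nb Y\|_2)$. Therefore
\[
Z+\|Y\|_3^3\le C\Lambda^3\le C(1+\|\nb Y\|_2)^{27/14}.
\]
As $27/14<2$, it follows from \eqref{hoff1} that
\[
\frac{d}{dt}\int_\Om(\rho|\dot u|^2+b\dot\theta^2)+\frac c2\|\nb Y\|_2^2\le C\qquad\text{on }(\tau,T).
\]
Integration in time completes the proof.
\end{proof}

\subsection{The gradient of the density and continuation}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $F(t)=3+\|\nb\rho(t)\|_6$ and $\ell(t)=1+\|Y(t)\|_6$. By Lemma \ref{hoff}, $\ell\in L^2(\tau,T)$.
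Lemma \ref{sub} with $s=6$ gives
\[
\|w\|_{2,6}+\|\nb w\|_\infty+\|\nb\theta\|_\infty\le C\ell .
\]
By \eqref{split}, $|A_\theta v|\le C|\nb\rho|+C|\nb\theta|(1+|\nb v|)$. So \eqref{v} and Lemma
\ref{elliptic} (ii), (iii) yield $\|v\|_{2,6}\le C(F+\ell)$ and $\|\nb v\|_\infty\le C\log(F+\ell)$.
Differentiating the continuity equation in $x$, we obtain
\[
F'\le C\|\nb u\|_\infty F+C\|\nb^2u\|_6\le C(\ell+\log F)F .
\]
By Gronwall's inequality for $\log F$, the function $F$ is bounded on $[\tau,T)$.

Lemma \ref{hoff} and Lemma \ref{sub} with $s=2$ show that $\|G\|_4$ is bounded. Hence
$\pd_t\rho=-\div(\rho u)$ is bounded in $L^4(\Om)$, while $\rho$ is bounded in $W^{1,6}(\Om)$. By
interpolation, $\rho$ is uniformly continuous on $\overline\Om\times[\tau,T)$. Thus the operators
$\pd_t-\rho^{-1}A_\theta$ and $\pd_t-b^{-1}\Delta$ have coefficients that are continuous on
$\overline\Om\times[\tau,T]$. With Dirichlet and Neumann conditions, respectively, they have maximal
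$L^6$-regularity \cite{DHP}: the $W^{2,1}_6$-norm of a solution is bounded by the $L^6$-norm of the source
and the $W^{5/3,6}$-norm of the initial value. Since $u$ is bounded,
\[
|\pd_tu-\rho^{-1}A_\theta u|+|\pd_t\theta-b^{-1}\Delta\theta|\le C(G^2+|\nb\rho|).
\]
For $T'\in(\tau,T)$, let $X$ be the norm of $(u,\theta)$ in $W^{2,1}_6(\Om\times(\tau,T'))$. We apply
Lemma \ref{MN} once more, with $s=6$, to $u(t)$ and $\theta(t)$. This gives
\[
X\le C+C\|G^2\|_{L^6(\Om\times(\tau,T'))}\le C+CX^{8/9},
\]
with $C$ independent of $T'$. Therefore $u,\theta\in W^{2,1}_6(\Om\times(0,T))$.

It follows that $u,\theta\in C([0,T];W^{5/3,6}(\Om))$, and that the boundary conditions hold at $t=T$.
Since $u\in L^1(0,T;W^{2,6}(\Om))$, integration of the continuity equation along the flow gives
$\rho\in C([0,T];W^{1,6}(\Om))$. The bounds \eqref{bounds} persist at $t=T$. So
$(\rho,u,\theta)(T)$ is admissible for the local theory recalled in Section \ref{Sec2}, and the solution
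extends beyond $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We return to the original temperature. Suppose that $T^*<\infty$ and that $\rho$, $1/\rho$, and $\theta$
are bounded by $M$ on $[0,T^*)$. We claim that
\begin{equation}\label{min}
c_v\rho\,\dot\theta-\div(\kappa\nb\theta)\ge-C\theta\qquad\text{in }\Om\times(0,T^*).
\end{equation}
In case (i), the reduction in Subsection \ref{red} can be carried out on the rectangle
$[M^{-1},M]\times[0,M]$. Our estimates make no other use of the lower bound for $\theta$. They show that
$\nb u$ is bounded on $\Om\times(0,T^*)$, and \eqref{min} follows since $p=R_0\rho\theta$. In case (ii),
$\eta(\theta)\ge c\,\theta$ on $(0,M]$, and so $S:\nb u-p\div u\ge-p^2/(4\eta)\ge-C\theta$.

By \eqref{min} and the minimum principle, $\theta\ge\exp(-Ct)\min\theta(\cdot,0)$. Hence \eqref{bounds}
holds with a larger $M$, and Theorem \ref{th-main} contradicts the maximality of $T^*$.
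\end{proof}

\end{document}
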